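\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Blow-up of the velocity]{Elastic flows with obstacles:\\ Blow-up of the Velocity}
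\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the time derivative in fourth order parabolic obstacle problems can become unbounded in finite time. On a planar domain this happens for every smooth obstacle, a flat one included, both for the biharmonic heat flow and for the Willmore flow of graphs: there are smooth initial data whose velocity grows at least like a negative power of the remaining time. For Euler's elastic energy on an interval it happens for arbitrarily small obstacles that lie in $W^{4,p}$ for all finite $p$. The singularity is created by two colliding contact fronts whose position is selected by the oscillation of the biharmonic heat kernel.
\end{abstract}
\maketitle

\section{Introduction}

The energies studied here measure the bending of a graph. Over an interval and over a domain $\Omega\subset\R^2$ they are Euler's elastic energy and the Willmore energy,
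\[
\E(u)=\int_0^1\frac{u''^2}{(1+u'^2)^{5/2}}\dd x,\qquad
\mathcal W(u)=\int_\Omega H^2\sqrt{1+|\nabla u|^2}\dd x ,
\]
where $H$ is the mean curvature. Their linear model is the plate energy $\frac12\int(\Delta u)^2$. If the graph is confined to the set $C_\psi$ of functions above an obstacle $\psi$, the gradient flow turns into the \emph{flow variational inequality}
\begin{equation}\label{eq:FVI}
(\dot u(t),v-u(t))_{L^2}+\la\A(u(t)),v-u(t)\ra\ge0\qquad\forall v\in C_\psi,
\end{equation}
with a fourth order operator $\A$.

For $\A=\Delta^2$, Novaga and Okabe \cite{NO} obtained a unique global solution with $\dot u\in L^2$, and bounded second space derivatives at almost every time in dimensions up to three. For $\A=D\E$ the flow was constructed by M\"uller \cite{Mu} and by Okabe and Yoshizawa \cite{OY}, following work of Dall'Acqua and Deckelnick \cite{DD} on minimizers. A geometric variant and a recent survey are in \cite{Yo}. M\"uller singles out time regularity as an important problem \cite[Section 5.2]{Mu} and proves continuity in $W^{2,2}$ at almost every time.

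The velocity jumps when the graph hits the obstacle. The natural question is therefore whether it stays bounded, that is, whether solutions are Lipschitz in time. For operators of order at most two and regular obstacles they are, and this is a starting point of the regularity theory, cf.\ \cite{ACM}, \cite{CF}, \cite{PZ}. The proofs apply a maximum principle to difference quotients in time. In fourth order there is no such principle. Still, the $C^{1,1}$ bound of the elliptic theory does carry over to $\Delta^2$ by a theorem of Frehse \cite{Fr}, and one might expect the same of the Lipschitz bound in time.

We prove that this bound fails. In two dimensions it fails by a power of the remaining time, for \emph{every} smooth obstacle, for the linear and the geometric flow alike. In one dimension it fails within the small energy regime of \cite{Mu}, for obstacles whose fourth derivative diverges arbitrarily slowly at one point.

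Here is a heuristic description of the singularity for $\A=\Delta^2$ and a flat obstacle. Near the singular point $(0,T)$, and away from the coincidence set,
\[
u-\psi\approx x_2^2+a\,(T-t)-b\,x_1^4+\tfrac{a+24b}{24}\,x_2^4,\qquad a,b>0 .
\]
The plate rests on two pieces of the $x_1$-axis, and the part between them descends with speed $a$. In the variables $y=x/(T-t)^{1/4}$, $\tau=-\log(T-t)$ the two contact fronts sit at $y_1=\pm l$, where $l=(a/b)^{1/4}$. The contact force makes $a$ and $b$ drift. Let $a\,I(l)$ be the integral of the biharmonic heat kernel against this force. For large $l$ the function $I$ is a damped oscillation, and to leading order
\[
\frac{\mathrm dl}{\mathrm d\tau}=(\text{positive factor})\cdot I'(l),\qquad
\frac{\mathrm d}{\mathrm d\tau}(a+24b)=\frac a2\,I(l).
\]
So the fronts move to a local maximum of $I$ and stay there. The local maxima of a damped oscillation are positive, hence $a$ grows exponentially in $\tau$. In one dimension $a+24b$ is instead prescribed by $\psi''''$, which explains why our two theorems have different hypotheses.

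The closest earlier work is that of Galaktionov \cite{Ga} on $u_t+u_{xxxx}=0$ with Dirichlet conditions in a \emph{prescribed} domain such as $|x|<l(T-t)^{1/4}$. He found that solutions can be unbounded at the vertex, depending on $l$. The role of the oscillating kernel and the boundary layer scaling appear there. In the obstacle problem the moving boundary cannot be chosen, and the main point is that the flow selects an amplifying position by itself. We also use the generalized Hermite polynomials of \cite{EGKP}, and we remove unstable modes by a topological argument in the manner of \cite{BK}, \cite{MZ}.

\section{Main Results}

Throughout, $\Omega\subset\R^n$ with $n\in\{1,2\}$. If $n=1$, all second coordinates $x_2,y_2,z_2,\xi_2$ are to be read as zero. The bracket $\la\cdot,\cdot\ra$ is the unweighted duality pairing, and $\la y\ra=(1+|y|^2)^{1/2}$.

\begin{ass}[The operator]\label{ass:1}
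There are multilinear forms $A_j(p)$, smooth in $p\in\R^n$, such that
\begin{multline*}
\la\A(u),v\ra=\int_\Omega A_2(\nabla u)[D^2u,D^2v]+A_1(\nabla u)[D^2u,D^2u,\nabla v]\\
+A_0(\nabla u)[D^2u,D^2u,D^2u]\,v\dd x ,
\end{multline*}
and $A_2(p)[\xi\otimes\xi,\xi\otimes\xi]=(\xi\cdot g(p)\xi)^2$ for a symmetric positive definite matrix $g(p)$.
\end{ass}

\begin{remark}
The operators $\Delta^2$, $D\E$ and $D\mathcal W$ have this form with $A_0=0$. The geometric Willmore flow of a graph corresponds to $\A(u)=\mathsf v\,D\mathcal W(u)$, where $\mathsf v=(1+|\nabla u|^2)^{1/2}$. It is covered too, cf.\ \cite{KL}. Indeed, up to terms that are cubic in $D^2u$, the third derivatives in $D\mathcal W(u)(\mathsf v\varphi)$ combine to $\int\mathsf v^{-2}\nabla u\cdot\nabla((\mathsf vH)^2)\varphi\dd x$, and one integrates by parts.
\end{remark}

\begin{ass}[Domain and obstacle]\label{ass:2}
If $n=2$, then $\Omega$ is a bounded smooth domain, $\psi\in C^\infty(\overline\Omega)$ is negative on $\partial\Omega$, and $C_\psi=\{v\in W_0^{2,2}(\Omega):v\ge\psi\}$.

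If $n=1$, then $\Omega=(0,1)$, $\A=D\E$, the obstacle $\psi\in W^{4,2}(\Omega)$ is negative on $\partial\Omega$ and positive somewhere, and $C_\psi=\{v\in W^{2,2}\cap W_0^{1,2}(\Omega):v\ge\psi\}$.
\end{ass}

\begin{definition}[$FVI$ flow]
An \emph{$FVI$ flow} on $[0,T]$ starting at $u_0$ is a function $u\in L^\infty(0,T;W^{2,2n}(\Omega))\cap W^{1,2}(0,T;L^2(\Omega))$ with $u(0)=u_0$ such that $u(t)\in C_\psi$ and \eqref{eq:FVI} holds for almost every $t$.
\end{definition}

Such flows are unique by Lemma \ref{lem:mono}. For $\A=\Delta^2$ they are restrictions of the global solutions of \cite{NO}. For $n=1$ and $\E(u_0)<c_0^2/4$, where $c_0=\int_\R(1+s^2)^{-5/4}\dd s$, they are restrictions of the global flows of \cite{Mu}. In two dimensions we need a local existence result, which also records the time regularity that does hold.

\begin{prop}[Well-posedness]\label{prop:wp}
Let $n=2$ and $u_*\in C_c^\infty(\Omega)\cap C_\psi$. There are $T_*,r_*,C>0$ such that each $u_0\in C_\psi$ with $\|u_0-u_*\|_{W^{4,2}}\le r_*$ starts an $FVI$ flow on $[0,T_*]$, and
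\[
\|u\|_{L^\infty W^{2,4}}+\|\dot u\|_{L^\infty L^2}+\|\dot u\|_{L^2W^{2,2}}\le C .
\]
In particular $\dot u\in L^6(\Omega\times(0,T_*))$, and $u$ is $\frac34$-H\"older continuous in time.
\end{prop}

Given $x_0\in\Omega$ and $T>0$, we measure the velocity by its mean value over
\[
\mathcal Q_r=\{x_0+r\,g(\nabla\psi(x_0))^{1/2}y:|y|<1\}\times(T-2r^4,T-r^4).
\]

\begin{theorem}[Blow-up for every smooth obstacle]\label{thm:2d}
There is a universal constant $\epsilon_0>0$ with the following property. Let $n=2$, let Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $x_0\in\Omega$. For every sufficiently small $T>0$ there is $u_0\in C_c^\infty(\Omega)$, with $u_0>\psi$ on $\overline\Omega$, whose $FVI$ flow exists on $[0,2T]$ and satisfies
\[
\fint_{\mathcal Q_r}\dot u\dd x\dd t\le-c\,r^{-4\epsilon_0}
\]
for some $c>0$ and all small $r$. Consequently, in every neighborhood of $(x_0,T)$ the flow fails to be H\"older continuous in time with any exponent above $1-\epsilon_0$, and $\dot u\notin L^p$ for $p>\frac{3}{2\epsilon_0}$.
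\end{theorem}

The simplest instance is a clamped plate above the floor $\psi\equiv-1$. Adding dummy variables shows that local solutions of the parabolic biharmonic obstacle problem need not be Lipschitz in time in any dimension $n\ge2$.

\begin{theorem}[Blow-up for elastic curves]\label{thm:1d}
Let $n=1$, let Assumption \ref{ass:2} hold, and let $x_0\in(0,1)$. Let $\omega\in C^1([0,\infty))$ be positive, with $\omega\to\infty$ and $\dot\omega/\omega\to0$ at infinity, and suppose that
\[
\psi''''(x)/\omega(-4\log|x-x_0|)\to1\qquad(x\to x_0).
\]
Suppose that some $u_*\in C_\psi$ satisfies $\E(u_*)<c_0^2/4$, $u_*>\psi$ away from $x_0$, and $u_*-\psi=O(|x-x_0|^5)$. Then for every sufficiently small $T>0$ there is $u_0\in C_\psi\cap C^\infty([0,1])$, with $u_0>\psi$ and $\E(u_0)<c_0^2/4$, whose $FVI$ flow satisfies
\[
-C\,\omega(-4\log r)\le\fint_{\mathcal Q_r}\dot u\dd x\dd t\le-c\,\omega(-4\log r)
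\]
for some $C,c>0$ and all small $r$. Moreover $u_0\to u_*$ in $W^{2,2}$ as $T\to0$.
\end{theorem}

A function $u_*$ with the last two of the three required properties always exists. The energy bound then holds after multiplying $\psi$, $\omega$ and $u_*$ by a small constant. For example, every small positive multiple of the symmetric concave obstacle
\[
\psi(x)=\tfrac18-(x-\tfrac12)^2-(x-\tfrac12)^4\log|x-\tfrac12|
\]
is admissible, and it lies in $W^{4,p}$ for all $p<\infty$. We do not decide the case of smooth obstacles in one dimension, see Open Problem \ref{op:1d}.

\section{Preliminaries}

\subsection{The biharmonic heat kernel}
Let $\Gamma(x,t)=(2\pi)^{-n}\int e^{ix\cdot\xi-t|\xi|^4}\dd\xi$, $F=\Gamma(\cdot,1)$ and $k_0=e^{i\pi/3}$. Fix a smooth radial function
\[
h(y)\ge(|y|/4)^{4/3},\qquad\text{with equality for }|y|\ge1 .
\]
For $k=\theta+i\xi_1$ we write $S=(\xi_2^2-k^2)^2$. Expanding gives
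\begin{equation}\label{eq:S}
\re S=(|\xi|^2-3\theta^2)^2+4\theta^2\xi_2^2-8\theta^4 .
\end{equation}
The next two lemmas are variants of known facts, cf.\ \cite{BD}, \cite{EGKP}. The size of the exponents matters for us, so we include proofs.

\begin{lemma}[Kernel estimates, proof in Appendix \ref{app}]\label{lem:kernel}\leavevmode
\begin{enumerate}
\item[(i)] $|\partial^\gamma F|\le C_\gamma e^{-7h/5}$ for each multiindex $\gamma$.
\item[(ii)] There is $\kappa_0\in\mathbb C\setminus\{0\}$ such that for each $j\ge0$, as $\alpha\to\infty$,
\[
\partial_1^jF(4\alpha^3e_1)=\alpha^{j-n}\re\big[\big(\kappa_0(-k_0)^j+o(1)\big)e^{-3k_0\alpha^4}\big].
\]
\item[(iii)] If $e^{-h}Z\in L^2(\R^n)$ and $\la Z,\partial^\gamma F\ra=0$ for all $\gamma$, then $Z=0$.
\end{enumerate}
\end{lemma}

\subsection{The rescaled operator}
Put $L=\Delta^2+\frac14y\cdot\nabla$, $F_\gamma=(-1)^{|\gamma|}\partial^\gamma F$ and $P_\gamma=e^{\Delta^2}y^\gamma/\gamma!$, where the exponential series terminates. Then
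\[
LP_\gamma=\tfrac{|\gamma|}4P_\gamma,\qquad L^*F_\gamma=\tfrac{|\gamma|}4F_\gamma,\qquad
\la P_\gamma,F_{\gamma'}\ra=\partial^{\gamma'}(e^{-\Delta^2}P_\gamma)(0)=\delta_{\gamma\gamma'} .
\]
With the weight $\rho=e^{-2h}$ we define Hilbert spaces $\cH\supset\cV$ by the norms
\[
\|Z\|^2=\int Z^2\rho\dd y,\qquad\|Z\|_\cV^2=\sum_{j=0}^2\big\|\la y\ra^{(2-j)/3}D^jZ\big\|^2 ,
\]
and we put $\|R\|_*=\sup\{\la R,\rho Z\ra:\|Z\|_\cV\le1\}$. The embedding $\cV\subset\cH$ is compact. Since $|\nabla h|\le C\la y\ra^{1/3}$, we have $\|LZ\|_*\le C\|Z\|_\cV$ and
\begin{equation}\label{eq:sob}
\|e^{-h}D^jZ\|_{W^{2-j,2}}+\|e^{h}D^j(\rho Z)\|_{W^{2-j,2}}\le C\|Z\|_\cV\qquad(j=0,1,2).
\end{equation}
In particular $e^{-h}Z$ is bounded and continuous for $Z\in\cV$.

\begin{lemma}[Coercivity, proof in Appendix \ref{app}]\label{lem:coerc}
There are $N\ge4$ and $c,C>0$ such that for all $Z\in\cV$
\[
\la(L-1)Z,\rho Z\ra\ge c\|Z\|_\cV^2-C\sum_{|\gamma|\le N}\la Z,F_\gamma\ra^2 .
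\]
\end{lemma}

We fix this $N$. In Sections \ref{sec:ss} and \ref{sec:blow}, all multiindices satisfy $|\gamma|\le N$.

\section{Existence Theory}\label{sec:exi}

The linearization of $\A$ has the form
\begin{equation}\label{eq:lin}
\la D\A(u)w,v\ra=\sum_{i=1}^2\sum_{j=0}^2\int_\Omega B_{ij}[D^iw,D^jv]\dd x .
\end{equation}
Here $B_{22}=A_2(\nabla u)$, and $B_{ij}$ is a homogeneous polynomial of degree $4-i-j$ in $D^2u$ with coefficients that are smooth in $\nabla u$. If $n=1$, then $B_{i0}=0$. For $u\in W^{2,2n}$ and $v,w\in W^{2,2}$ all terms are controlled by H\"older's inequality: place $v$ in $L^\infty$, and place $\nabla v,\nabla w$ in $L^4$ if $n=2$ and in $L^\infty$ if $n=1$. These embeddings of $W^{2,2}(\Omega)$ are compact.

\begin{lemma}[Stability]\label{lem:mono}
Two $FVI$ flows $u,\tilde u$ on $[0,T]$ satisfy
\[
\|u-\tilde u\|_{L^\infty L^2}+\|u-\tilde u\|_{L^2W^{2,2}}\le C\|u(0)-\tilde u(0)\|_{L^2},
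\]
where $C$ depends on the flows only through their norms in $L^\infty W^{2,2n}$.
\end{lemma}
\begin{proof}
On bounded subsets of $W^{2,2n}$ the gradients are bounded in $C^{0,1/2}$. G\aa rding's inequality, applied to \eqref{eq:lin} along the segment from $\tilde u$ to $u$, therefore gives
\[
\la\A(u)-\A(\tilde u),u-\tilde u\ra\ge c\|u-\tilde u\|_{W^{2,2}}^2-C\|u-\tilde u\|_{L^2}^2 .
\]
Test the inequality for each flow with the other flow, add, and use Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
We use two standard results. First, if $\mathcal B+C$ is maximal monotone in $L^2$ and $f\in\mathcal Bu_0$, then $\dot u+\mathcal Bu\ni0$, $u(0)=u_0$, has a locally Lipschitz solution with $\|\dot u(t)\|_{L^2}\le e^{Ct}\|f\|_{L^2}$ \cite[Chapter III]{Br}. Second, $\mathcal L=D\A(u_*)$ is strongly elliptic with smooth coefficients. Hence $w\in W_0^{2,2}$ and $\mathcal Lw\in W^{-2,4}$ imply $w\in W_0^{2,4}$ and
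\begin{equation}\label{eq:Lp}
\|w\|_{W^{2,4}}\le C\big(\|\mathcal Lw\|_{W^{-2,4}}+\|w\|_{W^{2,2}}\big),
\end{equation}
see for instance \cite{DK}.

Let $\mathcal N(u)=\A(u)-\A(u_*)-\mathcal L(u-u_*)$. Let $B$ be the closed ball of radius $\varrho\le1$ about $u_*$ in $W_0^{2,4}$, and let $\pi$ be the nearest point projection of $W_0^{2,2}$ onto this closed convex set. By \eqref{eq:lin}, the map $u\mapsto D\A(u)$ is Lipschitz on $B$ for the $W^{2,4}$ norm, with values both in the operators $W_0^{2,2}\to W^{-2,2}$ and in the operators $W_0^{2,4}\to W^{-2,4}$. For the latter, note that $W_0^{2,4/3}\subset W^{1,4}\cap L^\infty$. Hence on $B$ the map $\mathcal N$ is $C\varrho$-Lipschitz from $W^{2,2}$ to $W^{-2,2}$, and $\|\mathcal N\|_{W^{-2,4}}\le C\varrho^2$. Put
\[
\tilde\A(u)=\A(u_*)+\mathcal L(u-u_*)+\mathcal N(\pi u).
\]
For small $\varrho$ the operator $\tilde\A+C$ is Lipschitz and strongly monotone on $W_0^{2,2}$. Its stationary variational inequality on $C_\psi$ is thus solvable for every right hand side. So if $\mathcal B$ is the sum of $\tilde\A$ and the normal cone of $C_\psi$, restricted to $L^2$, then $\mathcal B+C$ is maximal monotone.

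For small $r_*$ we have $u_0\in B$ and $\|\A(u_0)\|_{L^2}\le C$. We obtain a solution of \eqref{eq:FVI} for $\tilde\A$ with $\|\dot u\|_{L^2}\le C$ on $[0,1]$. Testing with $u_0$ gives $\|u(t)-u_0\|_{W^{2,2}}^2\le Ct$. For small $r_*,T_*$ the function $u(t)$ is therefore close to $u_*$ in $W^{2,2}$, and its coincidence set stays in a fixed compact subset of $\Omega$. Testing with a cutoff function shows that the nonnegative measure $\dot u+\tilde\A(u)$ has bounded mass.

Consequently $\tilde\A(u)-\A(u_*)$ is bounded as a signed measure and small in $W^{-2,2}$. Measures embed compactly in $W^{-2,4}$, so it is also small there. By \eqref{eq:Lp}, $\|u(t)-u_*\|_{W^{2,4}}\le C\varrho^2+\varrho/2\le\varrho$ if first $\varrho$ and then $r_*,T_*$ are small. Thus $\pi u=u$, and $u$ is an $FVI$ flow.

Lemma \ref{lem:mono}, applied to $u$ and its time translates, bounds $\dot u$ in $L^2W^{2,2}$. The last assertions follow since $L^\infty L^2\cap L^2W^{2,2}\subset L^6L^6\cap L^4L^\infty$.
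\end{proof}

\begin{remark}\label{rem:1d}
For $n=1$ we use instead the following result of \cite[Sections 2--4]{Mu}. If $u_0\in C_\psi$ and $\E(u_0)\le E_0<c_0^2/4$, then a global $FVI$ flow exists, and $\|u\|_{L^\infty W^{2,2}}+\|\dot u\|_{L^2L^2}\le C(E_0)$.
\end{remark}

\section{Travelling Waves}

Near each contact front our solution will resemble a travelling wave for a problem in which the constraint acts only on the $z_1$-axis. We identify measures on $\R$ with measures on this axis, and write $\hat m(k)=\int e^{-ks}\dd m(s)$.

\begin{prop}[The contact front]\label{prop:wave}
There are $\phi\in C^1(\R^n)$ and a nonnegative measure $m$ on $\R$, with support bounded from below, such that
\begin{enumerate}
\item[(i)] $\Delta^2\phi+\partial_1\phi=m$;
\item[(ii)] $\phi(se_1)\ge s$ for all $s\in\R$, with equality on $\supp m$;
\item[(iii)] for each $\theta\in(0,\frac12)$ one has $|\phi|+|\nabla\phi|\le C_\theta e^{\theta z_1}$ and $\la z\ra e^{-\theta z_1}D^j\phi\in L^2(\R^n)$ for $j\le2$;
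\item[(iv)] $\hat m(k)$ converges and is nonzero for $\re k>0$.
\end{enumerate}
\end{prop}

Property (iv) at $k=k_0$ ensures that the front feels the oscillation of $F$. The proof is a Wiener--Hopf factorization. Positivity comes from complete monotonicity of the factors, a device familiar from L\'evy processes, cf.\ \cite{Ro}.

\begin{proof}
\emph{Step 1: The symbol.} Let $\Sigma=\{0<\re k<\frac12\}$. By \eqref{eq:S},
\begin{equation}\label{eq:ell}
\re(S+k)\ge c_\theta\la\xi\ra^4\qquad\text{for }k=\theta+i\xi_1\in\Sigma .
\end{equation}
Put $K(k)=(k^4+k)^{-1}$ if $n=1$, and $K(k)=\frac1{2\pi}\int_\R(S+k)^{-1}\dd\xi_2$ if $n=2$. This function is holomorphic in $\Sigma$ and near $i\R\setminus\{0\}$. With $\beta=\frac{5-n}4$ we have $|k|^{4\beta}K(k)\to c_1>0$ at both ends of each vertical line in $\Sigma$. We claim that $K=O(|k|^{-\beta})$ as $k\to0$ in $\Sigma$, and that for large $k\in\Sigma$
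\begin{equation}\label{eq:logK}
-\frac{K'}{K}=\frac\beta k+\int_{(0,1]}\frac{3k^2}{k^3+r^3}\dd\nu(r),
\end{equation}
where $\nu=\delta_1$ if $n=1$, and $\mathrm d\nu=\frac12\delta_1+\frac3{4\pi}(r/(1-r^3))^{1/2}\dd r$ if $n=2$. In both cases $\nu$ has mass $\beta\le1$.

The claim is clear for $n=1$. For $n=2$ let $p=k^4+k$, which has positive real part in $\Sigma$. The formula $\int_\R\frac{\mathrm ds}{(s^2+A^2)(s^2+\bar A^2)}=\frac{\pi}{|A|^2(A+\bar A)}$, valid for $\re A>0$, gives
\[
K^{-2}=8p\,(\sqrt p-k^2)
\]
for real $k\in\Sigma$, and hence in all of $\Sigma$, with the principal root. This yields the bound at $0$. Using $(\sqrt p-k^2)(\sqrt p+k^2)=k$ we also get
\[
-\frac{K'}K=\frac3{4k}+\frac12\cdot\frac{3k^2}{k^3+1}-\frac{3k}{4\sqrt p}.
\]
For large $k\in\Sigma$ one has $\sqrt p=-k^2(1+k^{-3})^{1/2}$. Now \eqref{eq:logK} follows by substituting $s=r^3$ in
\[
(1+k^{-3})^{-1/2}=\frac1\pi\int_0^1\frac{\mathrm ds}{\sqrt{s(1-s)}\,(1+sk^{-3})}.
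\]

\emph{Step 2: Factorization.} With principal branches define
\begin{align*}
K_+(k)&=c_1^{-1}k^{\beta-2}\exp\int\log(k+r)\dd\nu(r),\\
K_-(k)&=k^{-2}\exp\Big(-\int\big[\log(rk_0-k)+\log(r\bar k_0-k)\big]\dd\nu(r)\Big).
\end{align*}
The first function is holomorphic off $(-\infty,0]$, the second in $\{\re k<0\}\cup\{|\im k|>1\}$. As $k^3+r^3=(k+r)(k-rk_0)(k-r\bar k_0)$, \eqref{eq:logK} shows that $KK_+/K_-$ is constant on each of the two components of $\Sigma\cap\{|\im k|>1\}$. When $\im k\to\pm\infty$, both $KK_+$ and $K_-$ are asymptotic to $-e^{\pm i\pi\beta}|k|^{-2-2\beta}$. So both constants equal $1$.

The identity theorem, applied along the two halves of the imaginary axis, shows that $KK_+|_\Sigma$ and $K_-|_{\{\re k<0\}}$ are restrictions of one holomorphic function $\mathcal K$ on $\{\re k<\frac12\}\setminus\{0\}$. Near $0$ the function $k^2\mathcal K$ is bounded. On the right this follows from Step 1, and on the left from $|rk_0-k|,|r\bar k_0-k|\ge r/2$. Letting $k\uparrow0$ we see that $\mathcal K$ has a double pole with leading coefficient $c_2=\exp(-2\int\log r\dd\nu)>0$.

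\emph{Step 3: Positivity.} For $k>0$,
\begin{align*}
-\frac{\mathrm d}{\mathrm dk}\log K_+(k)&=\int_0^\infty e^{-ks}\Big(2-\beta-\int e^{-rs}\dd\nu(r)\Big)\dd s,\\
-\frac{\mathrm d}{\mathrm dk}\log K_-(-k)&=\int_0^\infty e^{-ks}\Big(2+2\re\int e^{-rk_0s}\dd\nu(r)\Big)\dd s .
\end{align*}
Both brackets are nonnegative because $\beta\le1$. By Leibniz' rule, a positive function $f$ is completely monotone if $-(\log f)'$ is. Bernstein's theorem gives nonnegative measures $m_0$ on $[0,\infty)$ and $d$ on $(-\infty,0]$ with $\hat m_0=K_+$ for $\re k>0$ and $\hat d=K_-$ for $\re k<0$. Since $K_-$ is integrable on vertical lines, $d$ is a continuous function on $\R$, and it vanishes on $[0,\infty)$.

\emph{Step 4: The profile.} For $k=\theta+i\xi_1\in\Sigma$ put
\[
\phi_0(z)=(2\pi)^{-n}\int e^{kz_1+i\xi_2z_2}\frac{\hat m_0(k)}{S+k}\dd\xi .
\]
This function is real, does not depend on $\theta$, and solves (i) with $m_0$. By \eqref{eq:ell} the quotient and its first derivatives are $O(\la\xi\ra^{-4})$. This gives (iii), as $n\le2$. Shifting the contour across the pole of $\mathcal K$, we find $s_1\in\R$ with
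\[
\phi_0(se_1)=\frac1{2\pi i}\int_{\re k=\theta}e^{ks}\mathcal K(k)\dd k=c_2(s+s_1)+d(s).
\]
Translate $\phi_0$ and $m_0$ by $s_1$ and divide them by $c_2$. This gives (ii). Finally, (iv) holds because $K_+$ has no zeros.
\end{proof}

\section{Self-similar Variables}\label{sec:ss}

\subsection{The rescaled problem}
We treat both theorems together. The substitution $x\mapsto x_0+g(\nabla\psi(x_0))^{1/2}x$ preserves \eqref{eq:FVI} and Assumption \ref{ass:1}. So we may assume that $x_0=0$ and that $g(\nabla\psi(0))$ is the identity. Put
\[
\Psi=\psi+x_2^2,\qquad f=\A(\Psi)\in L^2(\Omega).
\]
If $n=2$, let $\omega$ be the constant function $f(0)$. Let $u_*=\chi_0\cdot(\Psi+|x|^6)$, where $\chi_0\in C_c^\infty(\Omega;[0,1])$ equals $1$ near $\{\psi\ge0\}\cup\{0\}$. If $n=1$, then $f=A_2(\psi')\psi''''+O(1)$. After multiplying $\omega$ by a positive constant we therefore have $f(x)/\omega(-4\log|x|)\to1$ as $x\to0$. In both cases
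\begin{equation}\label{eq:ustar}
u_*>\psi\ \text{ on }\overline\Omega\setminus\{0\},\qquad u_*=\Psi+O(|x|^5).
\end{equation}

Our initial data will converge to $u_*$ in $W^{2n,2}$ as $T\to0$. By Section \ref{sec:exi}, their flows are then uniformly bounded in $W^{2,2n}$ and uniformly close to $u_*$ on $[0,T]$. Fix $\chi\in C_c^\infty(\Omega;[0,1])$ with $\chi=1$ near $0$. For almost every $t$, \eqref{eq:FVI} shows that $\mu=\dot u+\A(u)$ is a nonnegative measure supported in $\{u(t)=\psi\}$. For small $T$ we have $\chi=1$ on this set.

Let $\tau\ge\tau_0:=-\log T$, $r=e^{-\tau/4}$, $t=T-r^4$ and $w=u-\Psi$. Define
\[
\tilde w(y,\tau)=r^{-4}(\chi w)(ry,t),\qquad V=\tilde w+\omega(\tau)\frac{y_1^4}{24},\qquad U=\tilde w+e^{\tau/2}y_2^2 .
\]
Let $M$ be the distribution $\mu(ry,t)$. Since $r^4U=\chi(u-\psi)+(1-\chi)x_2^2$, we have
\begin{equation}\label{eq:V}
\partial_\tau V+(L-1)V=M+R,\qquad U\ge0,\quad M\ge0,\quad U=0\text{ on }\supp M,
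\end{equation}
where
\begin{equation}\label{eq:R}
R=\big[\Delta^2(\chi w)-\chi(\A(u)-\A(\Psi))\big](ry)+\big[\omega-(\chi f)(ry)\big]+\dot\omega\,\frac{y_1^4}{24}.
\end{equation}
From now on, dots on rescaled quantities denote $\tau$-derivatives. We have $V\in L^\infty_{loc}\cV\cap W^{1,2}_{loc}\cH$, which justifies the computations below for almost every $\tau$.

\begin{lemma}[The remainder, proof in Appendix \ref{app}]\label{lem:R}
There are a constant $C_1$ and a function $\delta_1$ with $\delta_1(\tau)\to0$ as $\tau\to\infty$, independent of $T$ and of the initial datum, such that $\|V(\tau)\|\le e^{\tau/2}$ implies
\[
\|R(\tau)\|_*\le C_1e^{-\tau/16}\|V(\tau)\|_\cV+\delta_1(\tau)(1+|\omega(\tau)|).
\]
\end{lemma}

\subsection{Decomposition of the solution}
Let $V_\gamma=\la V,F_\gamma\ra$ and $W=V-\sum_\gamma V_\gamma P_\gamma$. Then $\la W,F_\gamma\ra=0$ and
\begin{equation}\label{eq:modes}
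\dot V_\gamma=\big(1-\tfrac{|\gamma|}4\big)V_\gamma+\la M+R,F_\gamma\ra .
\end{equation}
Put $G_1=\partial_1^4F$ and $G_2=\Delta^2F-\partial_1^4F$, so that $G_2=0$ if $n=1$. Define
\[
a=\la V,G_1+G_2\ra,\qquad b=\tfrac1{24}\big(\omega-\la V,G_1\ra\big).
\]
Since $P_\gamma=(y^\gamma+\Delta^2y^\gamma)/\gamma!$ for $|\gamma|=4$, we obtain
\begin{equation}\label{eq:U}
U=a-by_1^4+e^{\tau/2}y_2^2+\sum_{|\gamma|=4,\,\gamma_2>0}V_\gamma\frac{y^\gamma}{\gamma!}+\sum_{|\gamma|\ne4}V_\gamma P_\gamma+W .
\end{equation}

We now introduce a large parameter $\lambda$. By Proposition \ref{prop:wave}(iv), $\kappa_0\hat m(k_0)\ne0$. So we can take $\lambda$ from the arithmetic progression on which
\begin{equation}\label{eq:phase}
\kappa_0\hat m(k_0)e^{-\frac{3\sqrt3}2i\lambda}=|\kappa_0\hat m(k_0)|\,e^{i\pi/6}.
\end{equation}
Put
\[
\alpha=\lambda^{1/4},\qquad\ell=4\alpha^3,\qquad\delta=\lambda^{-3/4},\qquad\eta=\alpha^{-n/2}e^{-\lambda}.
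\]

\emph{Convention.} In the rest of this section and in the lemmas of Section \ref{sec:blow}, the constants $c,C$ depend only on $n$. First $\lambda$ is taken large, depending only on $n$. Then $T$ is taken small, depending on $\lambda$ and on the data. The symbol $o(1)$ refers to $\lambda\to\infty$, uniformly in all other variables.

The fronts will lie near $\pm\ell e_1$, where we use the coordinates $z^\pm=\alpha(\pm y-\ell e_1)$. Convexity of $|y|^{4/3}$ gives
\begin{equation}\label{eq:conv}
h(y)\ge\lambda+z_1^\pm/3\qquad\text{for all }y .
\end{equation}
The position of the fronts in these coordinates is measured by
\[
\sigma=\lambda\,(1-\ell^4b/a).
\]
Fix $s_0\ge1$ such that $\supp m\subset[1-s_0,\infty)$ and
\begin{equation}\label{eq:s0}
|s|/4-1+\phi((s-\sigma)e_1)\ge2\qquad\text{whenever }s\le-s_0,\ |\sigma|\le1 .
\end{equation}
Fix a smooth $\chi_1:\R\to[0,1]$ that vanishes on $(-\infty,-s_0-1]$ and equals $1$ on $[-s_0,\infty)$. We set
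\begin{gather*}
E=1+e^{\frac23(h-\lambda)},\qquad\Theta=\chi_1(h-\lambda)e^{\frac23(h-\lambda)},\qquad\Phi_\pm=\phi(z^\pm-\sigma e_1),\\
\Phi=\Phi_++\Phi_-+\delta\Theta,\qquad Z=\frac\lambda aW-\Phi .
\end{gather*}
The term $\delta\Theta$ lifts the two waves slightly off the obstacle. This will let the energy estimate control the contact force as well, so that we never have to locate the coincidence set. The force of the two waves is the measure $\mm$ given by
\begin{equation}\label{eq:mm}
\int G\dd\mm=\lambda\alpha^{-n}\sum_\pm\int G\big(\pm(\ell+\tfrac{s+\sigma}\alpha)e_1\big)\dd m(s).
\end{equation}

\begin{lemma}[The approximate solution]\label{lem:Phi}
For $|\sigma|\le1$,
\begin{gather*}
\|\Phi\|+\|\partial_\sigma\Phi\|\le C\eta,\qquad\|\Phi\|_\cV\le1,\qquad\|(L-1)\Phi-\mm\|_*\le C\lambda^{1/4}\eta,\\
|\la\Phi,F_\gamma\ra|\le Ce^{-6\lambda/5},\qquad\int\rho E\dd\mm\le C\lambda\eta^2 .
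\end{gather*}
\end{lemma}
\begin{proof}
In the coordinates $z=z^\pm$ we have $L=\lambda(\Delta_z^2+\partial_{z_1})+\frac14z\cdot\nabla_z$ and $\la y\ra\le C\alpha^3\la z\ra$. By \eqref{eq:conv}, $\rho\dd y\le\eta^2e^{-2z_1/3}\dd z$. Proposition \ref{prop:wave} with $\theta=\frac13$ now shows that $\Phi_\pm$, $\partial_\sigma\Phi_\pm$ and $(L-1)(\Phi_++\Phi_-)-\mm$ are $O(\eta)$ in $\cH$, and that $\|\Phi_\pm\|_\cV\le C\lambda^{1/2}\eta$.

For radial functions supported in $|y|\ge1$ we have $\mathrm dy=Ch^{3n/4-1}\dd h$. This gives $\|\Theta\|\le C\lambda^{1/2}\eta$ and $\|\Theta\|_\cV\le C\lambda\eta$, and the first line follows.

Taking $\theta=\frac25$ yields $|\Phi|\le Ce^{\frac65(h-\lambda)}$, so Lemma \ref{lem:kernel}(i) bounds $\la\Phi,F_\gamma\ra$. The last estimate follows from \eqref{eq:conv}, \eqref{eq:mm} and the finiteness of $\hat m(\frac23)$ and $\hat m(\frac49)$.
\end{proof}

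For $|\gamma|\ne4$ let $X_\gamma=e^\lambda V_\gamma/a$. The unstable modes form the vector $X=(X_\gamma)_{|\gamma|\le3}$.

\begin{definition}[Controlled flows]
The flow is \emph{controlled} on $[\tau_0,\tau_1]$ if on this interval $|X|\le4$ and
\begin{equation}\label{eq:control}
\begin{gathered}
a\ge\tfrac14(1+|\omega|),\qquad|\sigma|\le1,\qquad\|Z\|\le e^{-3\lambda/4},\\
|V_\gamma|\le e^{\tau/32}\ \text{ for }|\gamma|=4,\qquad|X_\gamma|\le1\ \text{ for }|\gamma|>4 .
\end{gathered}
\end{equation}
\end{definition}

A controlled flow satisfies $a+\|V\|\le Ce^{\tau/32}$ and $\|V\|_\cV\le Ce^{\tau/32}+a\|Z\|_\cV$. Lemma \ref{lem:R} therefore gives, for small $T$,
\begin{equation}\label{eq:Rsmall}
\frac\lambda a\big(\|R\|_*+|\dot\omega|\big)\le e^{-3\lambda}(1+\|Z\|_\cV).
\end{equation}

\subsection{Initial data}

\begin{lemma}[A family of initial data]\label{lem:data}
There are smooth functions $u_{0,\zeta}\in C_\psi$, depending affinely on $\zeta=(\zeta_\gamma)_{|\gamma|\le3}$ with $|\zeta|\le2$, with the following properties. They lie strictly above $\psi$, have compact support if $n=2$, and converge to $u_*$ in $W^{2n,2}$ as $T\to0$, uniformly in $\zeta$. At $\tau=\tau_0$,
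\begin{gather*}
a=(1+o(1))(1+|\omega|),\qquad\sum_{|\gamma|=4}|V_\gamma|\le Ca,\qquad\|Z\|\le e^{-0.99\lambda},\\
|\sigma|+|X-\zeta|+\sum_{|\gamma|>4}|X_\gamma|\le e^{-0.3\lambda}.
\end{gather*}
\end{lemma}
\begin{proof}
Write $\omega_0=\omega(\tau_0)$. Let $a_0=\omega_0/(1+24\ell^{-4})$ if $n=1$, and $a_0=1+|\omega_0|$ if $n=2$. Then $d_0=a_0-\omega_0+24a_0\ell^{-4}$ lies in $[0,3a_0]$, and it vanishes if $n=1$. Put
\begin{gather*}
Y_\zeta=a_0\Big(1-\frac{y_1^4}{\ell^4}+\chi_1(|y|-\ell)|y|^4+e^{-\lambda}\sum_{|\gamma|\le3}\zeta_\gamma P_\gamma\Big)+d_0\frac{y_2^4}{24},\\
u_{0,\zeta}(x)=u_*(x)+T\chi(T^{-1/8}x)\,Y_\zeta(T^{-1/4}x).
\end{gather*}
The first three terms in the bracket add up to at least $c\ell^{-5}\la y\ra^4$. So $Y_\zeta>0$ and $u_{0,\zeta}>\psi$. The derivatives of $u_{0,\zeta}-u_*$ up to order four are bounded by $C(\lambda)a_0$, and they are supported in a set of measure $O(T^{n/8})$. As $a_0$ grows more slowly than any power of $1/T$, this difference tends to zero in $W^{4,2}$.

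By \eqref{eq:ustar}, up to an error that tends to zero in $\cH$ as $T\to0$, the function $V(\tau_0)$ equals
\[
Y_\zeta+\omega_0\frac{y_1^4}{24}=(a_0-d_0)P_{4e_1}+d_0P_{4e_2}+a_0e^{-\lambda}\sum\zeta_\gamma P_\gamma+a_0\chi_1(|y|-\ell)|y|^4 .
\]
The polynomial part has exactly $a=a_0$, $\sigma=0$, $X=\zeta$ and $W=0$. The function $\chi_1(|y|-\ell)|y|^4$ is supported where $h\ge\lambda-C\alpha$. Its norm in $\cH$ is thus at most $e^{-0.995\lambda}$, and by Lemma \ref{lem:kernel}(i) its pairings with the $F_\gamma$ are at most $e^{-1.35\lambda}$ in modulus. Together with Lemma \ref{lem:Phi} this gives the estimates, with room to spare.

If $n=1$, we finally replace $u_*$ in the formula for $u_{0,\zeta}$ by a smooth function with zero boundary values. We take it so close to $u_*$ in $W^{2,2}$, depending on $T$, that all assertions persist.
\end{proof}

\section{Blow-up Behavior}\label{sec:blow}

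In the next four lemmas the flow starts at some $u_{0,\zeta}$ and is controlled on $[\tau_0,\tau_1]$. All times lie in this interval.

\subsection{The energy estimate}
Let $\tilde M=\frac\lambda aM$ and $Q=\frac\lambda aU-Z$. The function $Q$ is the height of the approximate solution above the obstacle. By \eqref{eq:V},
\begin{equation}\label{eq:compl}
Z\ge-Q\ \text{ everywhere},\qquad Z=-Q\ \text{ on }\supp\tilde M .
\end{equation}

\begin{lemma}[Height above the obstacle]\label{lem:Q}
One has
\[
Q\ge c\,\delta E+\mathbf 1_{\{|y_1|\le\ell-s_0/\alpha\}}+e^{\tau/4}y_2^2,\qquad\int\rho\,Q\dd\mm\le C\lambda^{1/4}\eta^2 .
\]
\end{lemma}
\begin{proof}
We consider $y_1\ge0$; the other half space is treated in the same way. Write $s=z_1^+\ge-4\lambda$. Then
\[
q(s):=\frac\lambda a(a-by_1^4)=\lambda-(\lambda-\sigma)\Big(1+\frac s{4\lambda}\Big)^4 .
\]
Hence $|q(s)-(\sigma-s)|\le C\la s\ra^4/\lambda$, and $q(s)\ge|s|/4-1$ for $s\le0$.

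Insert \eqref{eq:U} into $Q=\frac\lambda a(U-W)+\Phi$. The modes with $|\gamma|\ne4$ contribute at most $C\lambda e^{-\lambda}\la y\ra^N\le E/\lambda$ in modulus. Also $|\Phi_-|\le1/\lambda$, since $z_1^-\le-4\lambda$. By \eqref{eq:control}, \eqref{eq:conv} and Proposition \ref{prop:wave}(iii) with $\theta=\frac19$, the quartic modes with $\gamma_2>0$ and the difference $\Phi_+-\phi((s-\sigma)e_1)$ contribute at most
\[
C(\lambda)e^{\tau/32}E^{1/2}|y_2|\le E/\lambda+C'(\lambda)e^{\tau/16}y_2^2 .
\]
On the other hand $\frac\lambda ae^{\tau/2}\ge ce^{15\tau/32}$. For small $T$ we conclude that
\[
Q\ge q(s)+\phi((s-\sigma)e_1)+\delta\Theta-CE/\lambda+e^{\tau/4}y_2^2 ,
\]
and that on the axis equality holds up to $O(E/\lambda)$.

If $s>-s_0$, then \eqref{eq:conv} gives $\Theta\ge cE$ and $\la s\ra^4\le CE$. By Proposition \ref{prop:wave}(ii), $q(s)+\phi((s-\sigma)e_1)\ge-CE/\lambda$. If $s\le-s_0$, this sum is at least $2$ by \eqref{eq:s0}, and $1+\delta\Theta\ge\delta E$. In both cases the lower bound follows, since $\lambda\delta\to\infty$.

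On $\supp\mm$ the equality in Proposition \ref{prop:wave}(ii) gives $Q\le C\delta E$. Lemma \ref{lem:Phi} then yields the second assertion.
\end{proof}

We abbreviate
\begin{gather*}
J=\int\rho\,Q\dd\tilde M\ge0,\qquad\Lambda_j=\frac\lambda a\la M+R,G_j\ra\quad(j=1,2),\\
\Lambda=\frac\lambda a\Big(|\dot\omega|+\sum_\gamma|\la M+R,F_\gamma\ra|\Big).
\end{gather*}
From \eqref{eq:modes} and the definitions of $a,b,\sigma$ we get
\begin{equation}\label{eq:ode}
\frac{\dot a}a=\frac{\Lambda_1+\Lambda_2}\lambda,\qquad
\dot\sigma=\frac{\ell^4}{24}\Big(\Lambda_1-\frac{\lambda\dot\omega}a\Big)+(\lambda-\sigma)\frac{\dot a}a .
\end{equation}
In particular $|\dot a/a|+|\dot\sigma|\le C\lambda^3\Lambda$.

\begin{lemma}[Energy estimate]\label{lem:energy}
One has $\|Z\|\le Ce^{-0.99\lambda}$. On every interval $I$ of length at most $1$,
\begin{equation}\label{eq:slow}
\int_I\Lambda+|\dot a/a|+|\dot\sigma|\dd\tau\le e^{-1.3\lambda}.
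\end{equation}
If moreover $I\subset[\tau_0+\lambda^2,\tau_1]$, then
\begin{equation}\label{eq:sharp}
\sup_I\|Z\|^2+\int_I\|Z\|_\cV^2+J\dd\tau\le C\lambda^{1/2}\eta^2 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:V} and \eqref{eq:modes},
\begin{equation}\label{eq:Z}
\partial_\tau Z+(L-1)Z=\tilde M-\mm+R_1+R_2,
\end{equation}
where
\begin{align*}
R_1&=\tfrac\lambda aR+\mm-(L-1)\Phi,\\
R_2&=-\tfrac\lambda a\textstyle\sum_\gamma\la M+R,F_\gamma\ra P_\gamma-\tfrac{\dot a}a(Z+\Phi)-\dot\sigma\,\partial_\sigma\Phi .
\end{align*}
Lemma \ref{lem:Phi}, \eqref{eq:control} and \eqref{eq:Rsmall} give
\begin{equation}\label{eq:R12}
\|R_1\|_*\le C\lambda^{1/4}\eta+e^{-3\lambda}\|Z\|_\cV,\qquad\|R_2\|\le C\Lambda .
\end{equation}
By Lemmas \ref{lem:kernel} and \ref{lem:Q} we have $|F_\gamma|\le Ce^{-4h/3}\le Ce^{2\lambda/3}\rho E\le C\lambda e^{2\lambda/3}\rho Q$. Hence
\begin{equation}\label{eq:Lambda}
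\Lambda\le C\lambda e^{2\lambda/3}J+Ce^{-3\lambda}(1+\|Z\|_\cV).
\end{equation}

Test \eqref{eq:Z} with $\rho Z$. By \eqref{eq:compl} and Lemma \ref{lem:Q},
\[
\la\tilde M-\mm,\rho Z\ra\le-J+\int\rho\,Q\dd\mm\le-J+C\lambda^{1/4}\eta^2 .
\]
Lemma \ref{lem:coerc} applies with $\la Z,F_\gamma\ra^2=\la\Phi,F_\gamma\ra^2\le\eta^2$. Since $\|Z\|\le e^{-3\lambda/4}$, \eqref{eq:R12} and \eqref{eq:Lambda} give $\|R_2\|\|Z\|\le\frac12J+e^{-3\lambda}(1+\|Z\|_\cV)$. Using Young's inequality for the remaining terms we arrive at
\[
\frac{\mathrm d}{\mathrm d\tau}\|Z\|^2+c\|Z\|_\cV^2+J\le C\lambda^{1/2}\eta^2 .
\]
As $\|Z\|\le\|Z\|_\cV$, the left hand side of \eqref{eq:sharp} is at most
\[
Ce^{-1.98\lambda}e^{-c(\inf I-\tau_0)}+C\lambda^{1/2}\eta^2
\]
for every $I$ of length at most $1$. This proves the first and the last assertion. With \eqref{eq:Lambda} it also gives \eqref{eq:slow}, because $1.98-\frac23>1.3$.
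\end{proof}

\subsection{Motion of the fronts}
Put $s_\lambda=\alpha^{-n}e^{-3\lambda/2}$ and $\varepsilon_\lambda=2|\kappa_0\hat m(k_0)|\,\lambda\alpha^{-n}s_\lambda>0$.

\begin{lemma}[The averaged contact force]\label{lem:force}
Let $I=[\tau,\tau+1]\subset[\tau_0+\lambda^2,\tau_1]$ and $\sigma=\sigma(\tau)$. Then
\begin{align*}
\int_I\Lambda_1&=\lambda\varepsilon_\lambda\Big[-e^{-\sigma/2}\sin\big(\tfrac{\sqrt3}2\sigma\big)+o(1)\Big],\\
\int_I\Lambda_2&=\tfrac12\varepsilon_\lambda\Big[e^{-\sigma/2}\cos\big(\tfrac{\sqrt3}2\sigma-\tfrac\pi6\big)+o(1)\Big]\qquad\text{if }n=2 .
\end{align*}
\end{lemma}
\begin{proof}
Let either $G=G_1/\lambda$ and $\kappa=-k_0$, or $n=2$, $G=G_2$ and $\kappa=\frac12$. As $F$ is radial, on the axis we have
\[
G_2=2y_1^{-1}\partial_1^3F-y_1^{-2}\partial_1^2F+y_1^{-3}\partial_1F\qquad(n=2).
\]
Moreover $k_0^3=-1$, and $h((\ell+s/\alpha)e_1)=\lambda+s/3+o(1)$ for bounded $s$. In both cases Lemma \ref{lem:kernel}(ii) therefore gives, locally uniformly in $s$,
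\begin{equation}\label{eq:Gas}
G\big((\ell+s/\alpha)e_1\big)=s_\lambda\Big(\re\big[\kappa\kappa_0e^{-\frac{3\sqrt3}2i\lambda}e^{-k_0s}\big]+o(1)\Big).
\end{equation}
Any fixed real power of $(1+h)/\lambda$ is $O(e^{|h-\lambda|/4})$. So the same lemma gives, on the whole axis,
\begin{equation}\label{eq:Gbd}
|\partial_1^jG|\le Cs_\lambda\alpha^je^{-\frac32(h-\lambda)+\frac14|h-\lambda|}\qquad(j\le2).
\end{equation}
The function $G$ is even, and $\sigma$ varies by $o(1)$ on $I$. We insert \eqref{eq:Gas} into \eqref{eq:mm}, with a dominating function supplied by \eqref{eq:Gbd} and \eqref{eq:conv}. Using \eqref{eq:phase} we find
\[
\int_I\la\mm,G\ra=\varepsilon_\lambda\Big(\re\big[\kappa e^{i\pi/6}e^{-k_0\sigma}\big]+o(1)\Big).
\]
Since $-k_0e^{i\pi/6}=-i$, these are the asserted main terms. The contribution of $R$ is $O(e^{-3\lambda})$ by \eqref{eq:Rsmall}. It remains to show that $\int_I\la\tilde M-\mm,G\ra=o(\varepsilon_\lambda)$.

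Let $G^0(y)=G(y_1e_1)\chi_2(\alpha y_2)$, where $\chi_2\in C_c^\infty(-1,1)$ and $\chi_2(0)=1$. Split
\[
G=(G-G^0)+G^{in}+G^{out},\qquad G^{out}=\chi_1\big(\alpha(|y_1|-\ell)\big)G^0 .
\]
The first two parts vanish on $\supp\mm$.

The continuous function $(G-G^0)/(\rho E)$ vanishes on the axis. By Lemma \ref{lem:kernel}(i) it also vanishes at infinity. Since $Q\ge c\delta E+e^{\tau/4}y_2^2$, it follows that $|G-G^0|\le\rho Q$ for small $T$. By \eqref{eq:sharp} this part contributes at most $C\lambda^{1/2}\eta^2=o(\varepsilon_\lambda)$.

On the strip $|y_2|\le1/\alpha$ we have $|h(y)-h(y_1e_1)|\le C$. On the support of $G^{in}$ we have $Q\ge1$, so \eqref{eq:Gbd} gives $|G^{in}|\le Cs_\lambda e^{2\lambda}\rho Q$. This part contributes at most $C\lambda^{1/2}\alpha^{-n}s_\lambda=o(\varepsilon_\lambda)$.

Finally, \eqref{eq:Gbd} and \eqref{eq:conv} give $\|G^{out}/\rho\|_\cV\le C\lambda^{1/2}s_\lambda e^\lambda\alpha^{-n/2}$. We test \eqref{eq:Z} with $G^{out}$ and use \eqref{eq:slow}, \eqref{eq:sharp} and \eqref{eq:R12}:
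\begin{align*}
\Big|\int_I\la\tilde M-\mm,G^{out}\ra\Big|
&\le C\Big(\sup_I\|Z\|+\int_I\|Z\|_\cV+\|R_1\|_*+\|R_2\|\Big)\|G^{out}/\rho\|_\cV\\
&\le C\lambda^{3/4}\alpha^{-n}s_\lambda=o(\varepsilon_\lambda).\qedhere
\end{align*}
\end{proof}

\begin{lemma}[Locking of the fronts]\label{lem:lock}
All inequalities in \eqref{eq:control} are strict on $[\tau_0,\tau_1]$. If $n=1$, then $a=(1+o(1))\omega$. If $n=2$, there is $\epsilon_0>0$, depending only on $\lambda$, with
\[
a(\tau)\ge\tfrac12e^{\epsilon_0(\tau-\tau_0-\lambda^2-1)} .
\]
Moreover, for $|\gamma|\ne4$ and $0\le s\le1$,
\begin{equation}\label{eq:X}
|X_\gamma(\tau+s)-e^{(1-|\gamma|/4)s}X_\gamma(\tau)|\le Ce^{-0.3\lambda}.
\end{equation}
\end{lemma}
\begin{proof}
The bound on $Z$ is strict by Lemma \ref{lem:energy}. By \eqref{eq:modes} we have $|\dot X_\gamma-(1-\frac{|\gamma|}4)X_\gamma|\le Ce^\lambda\Lambda$, so \eqref{eq:X} follows from \eqref{eq:slow}. For $|\gamma|>4$, iterating \eqref{eq:X} gives $|X_\gamma|\le Ce^{-0.3\lambda}$.

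By \eqref{eq:slow} and Lemma \ref{lem:data} we have $a\le Ce^{\tau/100}$ for small $T$. For $|\gamma|=4$ we have $|\dot V_\gamma|\le a\Lambda$, hence $|V_\gamma|\le Ce^{\tau/100}<e^{\tau/32}$.

Up to time $\tau_0+\lambda^2+1$, \eqref{eq:slow} shows that $\sigma=o(1)$ and $a=(1+o(1))a(\tau_0)$. Let now $I=[\tau,\tau+1]$ be as in Lemma \ref{lem:force}. When we integrate \eqref{eq:ode} over $I$, freezing the factor $\lambda-\sigma$ costs at most $e^{-2.6\lambda}=o(\varepsilon_\lambda)$, by \eqref{eq:slow}. So the last term of \eqref{eq:ode} contributes $O(\lambda\varepsilon_\lambda)$. The term with $\dot\omega$ is negligible by \eqref{eq:Rsmall}. Since $\ell\to\infty$,
\[
\sigma(\tau+1)-\sigma(\tau)=\frac{\ell^4\lambda\varepsilon_\lambda}{24}\Big[-e^{-\sigma(\tau)/2}\sin\big(\tfrac{\sqrt3}2\sigma(\tau)\big)+o(1)\Big].
\]
This increment is $o(1)$. Its sign is opposite to that of $\sigma(\tau)$ if $\frac14\le|\sigma(\tau)|\le1$. By induction, $|\sigma|\le\frac12$ throughout.

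Finally consider
\[
\bar a:=a+24b=\omega+\la V,G_2\ra .
\]
Since $|\sigma|\le1$, we have $\bar a=(1+o(1))a$. If $n=1$, then $\bar a=\omega$. This is the assertion, and it makes the lower bound on $a$ strict.

If $n=2$, then $\dot{\bar a}=a\Lambda_2/\lambda$. Freezing $a$ as before, we obtain
\[
\bar a(\tau+1)-\bar a(\tau)=\frac{a(\tau)\varepsilon_\lambda}{2\lambda}\Big[e^{-\sigma(\tau)/2}\cos\big(\tfrac{\sqrt3}2\sigma(\tau)-\tfrac\pi6\big)+o(1)\Big].
\]
For $|\sigma|\le\frac12$ the bracket is at least $\frac13$. So $\bar a(\tau+1)\ge e^{\epsilon_0}\bar a(\tau)$ with $\epsilon_0=\varepsilon_\lambda/(10\lambda)$. This proves the growth estimate. It also shows that $a\ge(1-o(1))(1+|\omega|)$ at all times.
\end{proof}

\subsection{Removal of the unstable modes}

\begin{proof}[Proof of Theorems \ref{thm:2d} and \ref{thm:1d}]
Fix $\lambda$, depending only on $n$, so large that the preceding lemmas and the estimates below hold. Then let $T$ be small. We claim that some $u_{0,\zeta}$ starts a flow that is controlled on $[\tau_0,\infty)$.

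Write $X^k(\zeta)=X(\tau_0+k)$ and $\mathbf D=\operatorname{diag}(e^{1-|\gamma|/4})_{|\gamma|\le3}$. By Lemma \ref{lem:data} every flow is controlled at $\tau_0$, and $|X^0(\zeta)-\zeta|\le\frac1{10}$. Suppose a flow is controlled up to $\tau_0+k$ and $|X^k|\le1$. By Lemma \ref{lem:lock} and continuity in $\tau$, it stays controlled up to $\tau_0+k+1$, and
\begin{equation}\label{eq:step}
|X^{k+1}-\mathbf DX^k|\le\tfrac1{10},\qquad|\mathbf DX^k|\ge\tfrac54|X^k| .
\end{equation}
So we may define
\begin{gather*}
\mathcal S_0=\{|\zeta|\le2:|X^0|\le1\},\qquad\mathcal S_{k+1}=\{\zeta\in\mathcal S_k:|X^{k+1}|\le1\},\\
O_k=\{\zeta\in\mathcal S_k:|X^k|<1\}.
\end{gather*}
By Lemma \ref{lem:mono} the map $X^{k+1}$ is continuous on $\mathcal S_k$, so the sets $\mathcal S_k$ are compact. By \eqref{eq:step}, $\mathcal S_{k+1}\subset O_k$. Inductively, $O_k$ is open and $|X^k|=1$ on $\partial O_k$. Excision and homotopy invariance of the Brouwer degree give $\deg(X^0,O_0,0)=1$ and
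\[
\deg(X^{k+1},O_{k+1},0)=\deg(X^{k+1},O_k,0)=\deg(\mathbf DX^k,O_k,0)=\deg(X^k,O_k,0).
\]
Hence no $\mathcal S_k$ is empty, and any $\zeta\in\bigcap_k\mathcal S_k$ proves the claim.

Take $u_0=u_{0,\zeta}$ for such a $\zeta$. By \eqref{eq:U} and \eqref{eq:control},
\[
\tilde w(\cdot,\tau)=a(\tau)+p_\tau+o(1)a(\tau)\qquad\text{in }L^2(B_1),
\]
where $p_\tau$ is a homogeneous quartic polynomial. Let $r=e^{-\tau/4}$ be small and put $\tau'=\tau-\log2$. By \eqref{eq:slow}, $a$ and the coefficients of $p$ change by $o(1)a(\tau)$ between $\tau'$ and $\tau$. Since $2p_{\tau'}(2^{-1/4}y)=p_{\tau'}(y)$, we conclude that
\[
\fint_{\mathcal Q_r}\dot u\dd x\dd t=\fint_{B_1}\tilde w(y,\tau)-2\tilde w(2^{-1/4}y,\tau')\dd y\in\big[-2a(\tau),-\tfrac12a(\tau)\big].
\]
Lemma \ref{lem:lock} now gives the asserted rates, with a universal $\epsilon_0$ if $n=2$. For $n=1$ note also that $\E(u_0)\to\E(u_*)<c_0^2/4$ as $T\to0$.

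For the last sentence of Theorem \ref{thm:2d}, observe that H\"older continuity in time with exponent $\vartheta$ would bound the modulus of the mean value by $Cr^{4\vartheta-4}$. Likewise, $\dot u\in L^p$ would bound it by $Cr^{-6/p}$.
\end{proof}

\section{Open problems and perspectives}

\begin{problem}[Smooth obstacles in one dimension]\label{op:1d}
Is the velocity of the elastic flow locally bounded for positive times if $\psi\in C^{3,1}$? Theorem \ref{thm:1d} shows that no condition $\psi\in W^{4,p}$ with $p<\infty$ suffices. Our mechanism stops exactly at $C^{3,1}$, because for $n=1$ it obeys $a+24b=\omega$ with $b>0$. We have not excluded other mechanisms.
\end{problem}

\begin{problem}[The optimal exponent]
By Proposition \ref{prop:wp} and Theorem \ref{thm:2d}, the best H\"older exponent in time for $n=2$ lies in $[\frac34,1-\epsilon_0]$. Our $\epsilon_0$ is very small, since the fronts are placed far out in the tail of $F$. What is the true exponent?
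\end{problem}

\begin{problem}[Generic initial data]
The singular flow of Theorem \ref{thm:2d} is found within a ten-parameter family. The degree argument also applies to every sufficiently small continuous perturbation of this family in $W^{4,2}\cap W_0^{2,2}$. Is the velocity nevertheless bounded for generic initial data?
\end{problem}

\appendix
\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:kernel}]
Let $y=4\alpha^3e_1$ with $\alpha\ge1$. We rescale the Fourier variable by $\alpha$ and shift its first component. For $x\in\mathbb C^n$ and $\re t>0$ this gives
\[
\Gamma(y+x,t)=\Big(\frac\alpha{2\pi}\Big)^n\int e^{\alpha(-kx_1+i\xi_2x_2)}e^{-\alpha^4(tS+4k)}\dd\xi,\qquad k=\tfrac12+i\xi_1 .
\]
By \eqref{eq:S}, $\re S=(|\xi|^2-\frac34)^2+\xi_2^2-\frac12$. So if $0<\re t<1.01$ and $|\im t|<c\re t$ with $c$ small, then
\[
\re(tS+4k)\ge1.45+\tfrac12\re t\,(|\xi|^2-\tfrac34)^2 .
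\]
By rotational symmetry, $|\Gamma(y+x,t)|\le Ce^{-7h(y)/5}$ for all $y\in\R^n$, locally uniformly in such $(x,t)$. Cauchy's estimates give (i).

For $t=1$ the real part of the phase $S+4k$ attains its minimum exactly at $\xi_1=\pm\frac{\sqrt3}2$, $\xi_2=0$, and these minima are nondegenerate. There $k=k_0$ or $k=\bar k_0$, and the phase is stationary with value $3k$. Each derivative $\partial_1$ inserts a factor $-\alpha k$. Laplace's method gives two conjugate contributions and proves (ii). The constant $\kappa_0$ is a positive multiple of a convergent complex Gaussian integral, so it is not zero.

For (iii), the function $\int Z(y)\Gamma(x-y,t)\dd y$ is holomorphic in the above connected set of $(x,t)$, and it solves the biharmonic heat equation. By hypothesis all its derivatives vanish at $(0,1)$, so it vanishes identically. As $t\downarrow0$ it converges to $Z$ in $L^1_{loc}$, by (i) and scaling.
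\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coerc}]
By density let $Z\in C_c^\infty$. Put $Y=e^{-h}Z$ and $p=|\nabla h|$. Then
\[
\la LZ,\rho Z\ra=\int(\Delta Y+p^2Y)^2-(2\nabla h\cdot\nabla Y+Y\Delta h)^2+\big(\tfrac14y\cdot\nabla h-\tfrac n8\big)Y^2\dd y .
\]
For $|y|\ge1$ one has $\frac14y\cdot\nabla h=h/3=27p^4$. The functions $\Delta h$, $p\Delta h$ and $\nabla p^2$ are bounded. We use $|\nabla h\cdot\nabla Y|\le p|\nabla Y|$ and integrate $p^2|\nabla Y|^2$ by parts to get
\[
\la LZ,\rho Z\ra\ge\int(\Delta Y)^2+6p^2Y\Delta Y+28p^4Y^2-C(|Y||\nabla Y|+Y^2)\dd y .
\]
The quadratic form $s^2+6st+28t^2$ is positive definite. Further integrations by parts show that $\|Z\|_\cV^2\le C\int(\Delta Y)^2+(1+p^4)Y^2$. Hence
\[
\la(L-1)Z,\rho Z\ra\ge c\|Z\|_\cV^2-C\|Z\|^2 .
\]
It remains to see that for each $\varepsilon>0$ there is $N\ge4$ with $\|Z\|^2\le\varepsilon\|Z\|_\cV^2+N\sum_{|\gamma|\le N}\la Z,F_\gamma\ra^2$. Otherwise, compactness of $\cV\subset\cH$ would produce $Z$ with $\|Z\|=1$ and $\la Z,F_\gamma\ra=0$ for all $\gamma$. This contradicts Lemma \ref{lem:kernel}(iii).
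\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:R}]
Here constants may depend on the data. The last two terms of \eqref{eq:R}, divided by $1+|\omega|$, tend to zero in $\cH$. For $n=2$ this is the continuity of $f$. For $n=1$ we use $\dot\omega/\omega\to0$. It implies that $f(ry)/\omega(\tau)\to1$ for $y\ne0$, and that this quotient is bounded by $C(|y|^{1/4}+|y|^{-1/4})$ as long as $|ry|$ is below a small constant. So dominated convergence applies there, and on the remaining set the weight is $O(e^{-cr^{-4/3}})$.

Call the first term of \eqref{eq:R} $R_0$, and let $\|Z\|_\cV\le1$. With a cutoff function we write $Z=Z_1+Z_2$, where $\|Z_j\|_\cV\le C$, $Z_1$ is supported in $|y|\le2r^{-1/2}$, and $Z_2$ is supported in $|y|\ge r^{-1/2}$. The norm of $R_0$ in $W^{-2,2}(\R^n)$ is bounded by a power of $1/r$, while $\|\rho Z_2\|_{W^{2,2}}\le Ce^{-cr^{-2/3}}$. So $\la R_0,\rho Z_2\ra\to0$ uniformly.

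On the support of $Z_1$ we have $\chi(ry)=1$. The function $\nabla w$ is bounded in $C^{0,1/2}$, and $\|\tilde w\|\le Cr^{-2}$ by hypothesis. Comparing $w$ on $B_r$ with its tangent plane gives
\[
|\nabla w(0,t)|\le Cr^3\|\tilde w\|_{L^2(B_1)}+Cr^{1/2}\le Cr^{1/2}.
\]
Thus on $|x|\le2r^{1/2}$ both $\nabla u$ and $\nabla\Psi$ differ from $\nabla\psi(0)$ by at most $Cr^{1/4}$. By our normalization, the form $A_2(\nabla\psi(0))$ defines the operator $\Delta^2$. We write $\A(u)-\A(\Psi)=\int_0^1D\A(\Psi+sw)w\dd s$ and rescale \eqref{eq:lin}:
\[
|\la R_0,\rho Z_1\ra|\le C\int r^{1/4}|D^2\tilde w||D^2(\rho Z_1)|+\sum_{i+j<4}\mathsf k^{4-i-j}|D^i\tilde w||D^j(\rho Z_1)|\dd y .
\]
The sum runs over the lower order terms present in \eqref{eq:lin}, and $\mathsf k(y)=r(|D^2u|+|D^2\Psi|)(ry)$ satisfies $\|\mathsf k\|_{L^{2n}}\le Cr^{1/2}$. By \eqref{eq:sob} and H\"older's inequality, used as after \eqref{eq:lin}, the right hand side is at most
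\[
Cr^{1/4}\|\tilde w\|_\cV\le Ce^{-\tau/16}(\|V\|_\cV+|\omega|).\qedhere
\]
\end{proof}

\end{document}
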